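\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\SL}{SL}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Partition functions with maximal twist gap]{Modular invariant partition functions with integer multiplicities and maximal twist gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every real $c>1$ we construct a modular invariant Virasoro partition function of central charge $c$, with one vacuum, discrete spectrum and positive integer multiplicities, in which both weights of every other primary exceed $(c-1)/24$. This twist gap is the largest possible. For large $c$ the dimensions of these primaries can also be made to exceed $(1+\delta)(c-1)/12$, with an absolute constant $\delta>0$. The weights can be chosen rational, and it follows that the converse of the rationality theorem of Anderson and Moore \cite{AM} fails for partition functions. The proofs combine Poincar\'e series with equal weight quadrature.
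\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper is about the constraints that integrality places on modular invariant partition functions. Let $c>1$ and $\xi=(c-1)/24$. The unitary Virasoro characters of central charge $c$ are
\[
\chi_0=\frac{q^{-\xi}(1-q)}{\eta},\qquad \chi_h=\frac{q^{h-\xi}}{\eta}\quad(h>0),
\]
and the torus partition function of a compact unitary conformal field theory has the shape
\begin{equation}\label{eq:Z}
Z_{\cS}=\abs{\chi_0}^2+\sum_{(h,\bar h)\in\cS}\chi_h\overline{\chi_{\bar h}}.
\end{equation}
Here $\cS$ is a multiset of pairs $(h,\bar h)\ne(0,0)$ of nonnegative reals with $h-\bar h\in\ZZ$, the weights of the nonvacuum primaries. We call any such multiset a \emph{modular spectrum} if \eqref{eq:Z} converges absolutely on the upper half plane and is invariant under $\Gamma=\SL_2(\ZZ)$. Its \emph{twist gap} is the infimum of $\min(h,\bar h)$ over $\cS$, and its \emph{dimension gap} is the minimum of $h+\bar h$.

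The twist gap is at most $(c-1)/24$; see \cite{CLWY}, and \cite{PQR} for a rigorous proof. The familiar modular spectra, such as those of rational theories and of tori, have twist gap zero. The problem of finding one with no primaries below the black hole threshold $h,\bar h\geq(c-1)/24$ goes back to the work of Maloney and Witten \cite{MW} on pure gravity in three dimensions. They summed the vacuum term over $\Gamma$. The result, studied further by Keller and Maloney \cite{KM}, is modular invariant, but it has a continuous density of states that is not everywhere positive. Benjamin, Ooguri, Shao and Wang \cite{BOSW} found negativity at large odd spin, and were led to suggest that the twist gap of a compact unitary theory is at most $(c-1)/32$. Several ways of restoring positivity have been proposed, cf.\ \cite{BCM}, \cite{DP}, \cite{MT}, and they leave the spectrum continuous. We know of no earlier modular spectrum with a positive twist gap.

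There is reason to expect integrality to be a serious obstacle. Anderson and Moore \cite{AM} used it to prove that $c$ and all of the weights are rational when the partition function is a finite sesquilinear combination of characters, and the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT} then forces those characters to be congruence modular functions. For further consequences of integrality, see \cite{KP}. It is natural to ask whether, conversely, rationality of $c$ and of the weights forces $Z_{\cS}$ to be such a finite combination.

We answer both questions. For \emph{every} $c>1$ there is a modular spectrum with $h,\bar h>(c-1)/24$ for all of its members, and one may add to this requirement any prescribed finite list of primaries with positive weights (Theorem \ref{t:twist}). For large $c$ the dimension gap can at the same time be made larger than $(1+\delta)(c-1)/12$, where $\delta>0$ is absolute (Theorem \ref{t:gap}). So modular invariance, unitarity and integrality imply neither the bound suggested in \cite{BOSW} nor the existence of a primary of dimension at most $c/12+o(c)$. In both theorems the weights $h$ can be taken in any dense subset of $\RR$. This gives modular spectra with rational weights of unbounded denominator, whose partition functions are not finite sesquilinear combinations of holomorphic functions (Theorem \ref{t:rational}). We stress that these are results about partition functions. We do not construct conformal field theories.

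The method is to start from a continuous solution and make it discrete, one dyadic range of energies at a time. In each spin we replace the density by unit point masses with the same first $n$ moments, where $n$ is a large multiple of the energy. There is room to do this because the number of states grows faster than any power of the energy. The replacement only requires the density to be positive when tested against nonnegative polynomials of degree $n$, and these cannot detect the narrow negative regions of \cite{BOSW}. A Poincar\'e series then restores modular invariance. Since its kernel is entire and $n$ moments vanish, the disturbance at low energy is small enough to be absorbed in the next step. The kernel is that of \cite{MW} and \cite{KM}, and the fixed point argument that produces the point masses is adapted from Kane \cite{Kane}.

Section \ref{s:poincare} sets up the Poincar\'e series and estimates them, and Section \ref{s:quad} contains the quadrature lemma. In Section \ref{s:discrete} we prove a general criterion for making a continuous spectrum discrete. We verify the criterion in Section \ref{s:gaps}, and treat rational weights in Section \ref{s:rational}.

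\section{Spectra and Poincar\'e series}\label{s:poincare}

Write $\tau=x+iy$, $\be(w)=e^{2\pi iw}$ and $q^a=\be(a\tau)$. We record a pair $(h,\bar h)$ as a point $z=(E,j)$ of $\RR\times\ZZ$, where
\[
a=h-\xi,\qquad b=\bar h-\xi,\qquad E=a+b,\qquad j=a-b.
\]
Primed letters refer in the same way to a second point $z'$. The region above the threshold is
\[
X=\{(E,j)\mid E\geq\abs j\}=\{a,b\geq0\}.
\]
On $X$ we put $u=u(E,j)=\sqrt a+\sqrt b$, so that
\begin{equation}\label{eq:u}
\sqrt E\leq u\leq\sqrt{2E},\qquad \frac{\partial u}{\partial E}\geq\frac1{\sqrt{2E}}.
\end{equation}
Let $\omega$ be the measure on $X$ equal to $dE/\sqrt{E-\abs j}$ on the line of spin $j$.

Measures are real, possibly signed, and finite on compact sets. We write $\mu_j$ for the restriction of $\mu$ to the line of spin $j$, $\abs\mu$ for its variation, and $\norm\mu$ for the total mass of $\abs\mu$. Define
\[
\Phi\mu(\tau)=\sqrt y\int e^{-2\pi yE}\be(jx)\,d\mu(E,j),
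\]
and call $\mu$ \emph{modular} if this integral converges absolutely for all $y>0$ and $\Phi\mu$ is $\Gamma$-invariant. Let $\nu_{\mathrm{vac}}$ be the measure with mass $1$ at $(a,b)=(-\xi,-\xi)$ and $(1-\xi,1-\xi)$, and mass $-1$ at $(1-\xi,-\xi)$ and $(-\xi,1-\xi)$. Since $\sqrt y\abs\eta^2$ is invariant, $\cS$ is a modular spectrum if its weights are positive and
\[
\nu_{\mathrm{vac}}+\sum_{z\in\cS}\delta_z
\]
is a modular measure.

For $a,b\geq0$ and an integer $s\geq1$, set
\[
k_s(z,z')=\cos\left(\frac{4\pi\sqrt{aa'}}s\right)\cos\left(\frac{4\pi\sqrt{bb'}}s\right).
\]
This is an entire function of $a'$ and $b'$. In the next lemma $a-b$ need not be an integer.

\begin{lem}\label{l:kernel}
The kernel satisfies the following bounds.
\begin{enumerate}
\item[(i)] If $a',b'$ are real, $\abs{a'},\abs{b'}\leq R$, and $a',b'\geq-\lambda$ with $\lambda\geq0$, then
\[
\abs{k_s-1}\leq8\pi^2s^{-2}ER\exp(4\pi\sqrt\lambda\,u/s).
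\]
\item[(ii)] If $a',b'$ are complex and $\abs{a'},\abs{b'}\leq R$, then
\[
\abs{k_s-1}\leq18s^{-2}\sqrt{ER}\exp(18\sqrt{ER}).
\]
\item[(iii)] If $z',z''\in X$ have the same spin, then
\[
\abs{k_s(z,z')-k_s(z,z'')}\leq4\pi^2s^{-2}E\abs{E'-E''}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
For (i), write $k_s=vw$ and $vw-1=(v-1)w+(w-1)$, and use $\abs{\cos t-1}\leq t^2/2$ and $\cosh t-1\leq t^2e^t/2$ for $t\geq0$. For (ii), the power series gives
\[
\abs{k_s-1}\leq s^{-2}\left(\cosh(4\pi\sqrt{aR})\cosh(4\pi\sqrt{bR})-1\right)\leq s^{-2}(e^t-1)\leq s^{-2}te^t,
\]
where $t=18\sqrt{ER}\geq4\pi u\sqrt R$. For (iii), the inequality $\abs{\sin t}\leq t$ shows that on $X$ the derivatives of $k_s$ in $a'$ and $b'$ are bounded by $8\pi^2a/s^2$ and $8\pi^2b/s^2$. The derivative in $E'$ is half their sum.
\end{proof}

A \emph{seed} is a compactly supported measure $\mu$ on $\RR\times\ZZ$ such that every $\mu_j$ has total mass zero. Given a seed, let $\cK\mu$ be the measure on $X$ whose density with respect to $dE$ is
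\begin{equation}\label{eq:K}
\frac2{\sqrt{E^2-j^2}}\sum_{s\geq1}\int\frac{S(j,j';s)}s\,\bigl(k_s(z,z')-1\bigr)\,d\mu(z').
\end{equation}
Here $S(j,j';s)=\sum_{d\in(\ZZ/s\ZZ)^\times}\be((jd+j'd^{-1})/s)$ is the Kloosterman sum. We only need that it is real, of absolute value at most $s$, and equal to $1$ for $s=1$. By Lemma \ref{l:kernel}(ii) the series converges, and $\abs{\cK\mu}\leq Ce^{C\sqrt E}\omega$ for some $C$ depending on $\mu$.

The next result is a form of the computation in \cite{MW} and \cite{KM}. The mass zero condition removes the need for regularization, and we include the short proof.

\begin{prop}\label{p:poincare}
If $\mu$ is a seed, then $\mu+\cK\mu$ is modular.
\end{prop}
\begin{proof}
We may assume that $\mu$ is supported in a single spin $j'$. The mass condition gives $\Phi\mu=O(y^{3/2})$ as $y\to0$, uniformly in $x$. Hence the series $\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Phi\mu(\gamma\tau)$, where $\Gamma_\infty$ is the stabilizer of $\infty$, converges absolutely and locally uniformly to an invariant function. We show that this function is $\Phi(\mu+\cK\mu)$.

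Fix $y$. If $\gamma$ has bottom row $(s,d)$ with $s\geq1$, then
\[
\Phi\mu(\gamma\tau)=\be(j'd^{-1}/s)\,g_s(x+d/s),\qquad g_s(v)=\Phi\mu\left(\frac{-1}{s^2(v+iy)}\right),
\]
with $d^{-1}$ taken modulo $s$. For $w$ in the upper half plane and any real $\lambda$ we have the Gaussian integral
\[
(-iw)^{-1/2}\be(-\lambda/w)=\sqrt2\int_0^\infty\be(aw)\cos(4\pi\sqrt{a\lambda})\,\frac{da}{\sqrt a}.
\]
Take $w=v+iy$, multiply the identity for $\lambda=a'/s^2$ by the conjugate of the identity for $\lambda=b'/s^2$, and integrate against $\mu$. In the variables $E=a+b$ and $t=a-b$ the result is $g_s(v)=\int_{\RR}G_s(t)\be(tv)\,dt$, where
\[
G_s(t)=\frac{2\sqrt y}s\int_{\abs t}^\infty e^{-2\pi yE}\left(\int(k_s-1)\,d\mu\right)\frac{dE}{\sqrt{E^2-t^2}}.
\]
We were free to subtract $1$ because $\mu$ has mass zero. By Lemma \ref{l:kernel}(ii) the integrand is $O(e^{-\pi yE}(E-\abs t)^{-1/2})$, so $G_s$ is continuous and integrable. Also $g_s(v)=O(\abs v^{-3})$ for large $\abs v$. By Fourier inversion, the $j$th Fourier coefficient of $\sum_{m\in\ZZ}g_s(x+d/s+m)$ is $\be(jd/s)G_s(j)$. Thus the terms with $s\geq1$ have $j$th Fourier coefficient $\sum_sS(j,j';s)G_s(j)$, and this is the $j$th Fourier coefficient of $\Phi(\cK\mu)$.
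\end{proof}

\begin{lem}\label{l:size}
Let $\mu$ be a seed supported in $X\cap\{E\leq2T\}$.
\begin{enumerate}
\item[(i)] We have $\abs{\cK\mu}\leq260\,T\norm\mu\sqrt E\,\omega$.
\item[(ii)] If $\mu=\delta_{z'}-\delta_{z''}$, then $\abs{\cK\mu}\leq130\abs{E'-E''}\sqrt E\,\omega$.
\item[(iii)] Let $n\geq4T$ be an integer, and suppose that every $\mu_j$ annihilates the polynomials in $E$ of degree at most $n$. Then on $X\cap\{E\leq n\}$ we have
\[
\abs{\cK\mu}\leq60\sqrt n\,e^{18n}(2T/n)^n\norm\mu\,\omega.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Note that $\sqrt E\,dE/\sqrt{E^2-j^2}\leq\omega$. In each spin $j'$ we may replace the constant $1$ in \eqref{eq:K} by the value of $k_s$ at a point of the support of $\mu_{j'}$. Then (i) and (ii) follow from Lemma \ref{l:kernel}(iii), since $8\pi^2\zeta(2)<130$.

For (iii), fix $z$ with $E\leq n$ and a spin $j'$ with $\abs{j'}\leq2T$. By Lemma \ref{l:kernel}(ii), the entire function $E'\mapsto k_s-1$ is bounded on the disc $\abs{E'}\leq n$ by $M=18s^{-2}\sqrt{En}\,e^{18n}$. By Cauchy's estimates it differs from its Taylor polynomial of degree $n$ by at most $M(2T/n)^n$ when $\abs{E'}\leq2T$. The polynomial is annihilated by $\mu_{j'}$, and $36\zeta(2)<60$.
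\end{proof}

\section{Quadrature with equal weights}\label{s:quad}

We first record two consequences of the classical inequalities of Chebyshev and Markov; see Section 5.1 of \cite{BE}.

\begin{lem}\label{l:poly}
Let $p$ be a real polynomial of degree at most $n$, where $n\geq1$, and let $P$ be the maximum of $\abs p$ on $I=[x_0-\ell,x_0+\ell]$.
\begin{enumerate}
\item[(i)] If $\lambda\geq1$, then $\abs p\leq(2\lambda)^nP$ on $[x_0-\lambda\ell,x_0+\lambda\ell]$.
\item[(ii)] We have $\abs{p'}\leq n^2P/\ell$ on $I$. Hence $\abs p\geq P/2$ on some subinterval of $I$ of length $\ell/(2n^2)$.
\end{enumerate}
\end{lem}

The following lemma is a variant of Kane's theorem on designs \cite{Kane}, and the proof uses his idea of combining quantiles with a fixed point theorem. A related topological argument appears in \cite{BRV}.

\begin{lem}\label{l:quad}
Let $I$ be a compact interval of positive length, let $n\geq1$, and let $\lambda$ be a linear functional on the real polynomials of degree at most $n$. Suppose that $N=\lambda(1)$ is an integer, and that
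\[
\lambda(p)>\frac n2\max_Ip
\]
for every nonzero such $p$ that is nonnegative on $I$. Then there are distinct interior points $x_1,\ldots,x_N$ of $I$ such that $\lambda(p)=\sum_ip(x_i)$ for all $p$ of degree at most $n$.
\end{lem}
\begin{proof}
Let $\mathcal C$ be the set of functionals $p\mapsto\int_Ipw\,dx$ with $w$ continuous and strictly positive on $I$. It is a convex cone. Every functional is represented by a unique polynomial density of degree at most $n$, depending linearly on the functional. Adding small polynomial densities to a given $w$ shows that $\mathcal C$ is open, and that near any point of $\mathcal C$ a positive density can be chosen continuously in the supremum norm. A partition of unity then gives a continuous choice $v\mapsto w_v$ on all of $\mathcal C$.

Any functional $v$ that is positive on the nonzero polynomials $p\geq0$ belongs to $\mathcal C$. Otherwise there is a nonzero $p$ with $v(p)\leq\int_Ipw\,dx$ for all positive $w$, by separation. Scaling $w$ shows that $p\geq0$ on $I$ and $v(p)\leq0$, a contradiction.

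Let $\mathcal E$ be the compact convex set of functionals $r$ such that $\abs{r(p)}\leq\frac12\int_I\abs{p'}\,dx$ for all $p$. In particular $r(1)=0$. If $p\geq0$ on $I$ then $\int_I\abs{p'}\,dx\leq n\max_Ip$, as $p$ has at most $n$ intervals of monotonicity. Therefore $\lambda-r\in\mathcal C$ for every $r\in\mathcal E$.

Let $W$ be the primitive of $w_{\lambda-r}$ that increases from $0$ to $N$ on $I$, and define $x_i(r)$ by $W(x_i(r))=i-\frac12$ for $1\leq i\leq N$. These are distinct interior points that depend continuously on $r$. Their counting function differs from $W$ by at most $\frac12$, and agrees with $W$ at the endpoints. Integration by parts shows that
\[
p\longmapsto\sum_ip(x_i(r))-(\lambda-r)(p)
\]
lies in $\mathcal E$. This defines a continuous map from $\mathcal E$ to itself. By Brouwer's theorem it has a fixed point $r$, and the points $x_i(r)$ have the required property.
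\end{proof}

\section{Discrete spectra from continuous ones}\label{s:discrete}

Fix $L=10^{100}$. Given an integer $B\geq L$, put $B_k=2^kB$ and $n_k=LB_k$ for $k\geq0$, so that $n_k\leq B_k^2$. The sets
\[
X_k=\{(E,j)\in X\mid\abs j\leq B_k,\ E\leq2B_k\}
\]
exhaust $X$. Put $X_{-1}=\emptyset$, and for $\abs j\leq B_k$ let $J_{k,j}$ be the part of the line of spin $j$ that lies in $X_k\setminus X_{k-1}$. Explicitly,
\[
J_{k,j}=\begin{cases}(B_k,2B_k]&\text{if }k\geq1\text{ and }\abs j\leq B_{k-1},\\ [\abs j,2B_k]&\text{otherwise.}\end{cases}
\]
The new point masses will be placed in intervals $I_{k,j}$. For $k\geq1$ we take $I_{k,j}$ to be the closure of $J_{k,j}$. For $k=0$ we allow either of the choices $I_{0,j}=[\abs j,2B]$ and $I_{0,j}=[B,2B]$.

\begin{thm}\label{t:discrete}
Let $\nu$ be a compactly supported measure on $\RR\times\ZZ$, and let $\rho$ be a measure on $X$ such that $\nu+\rho$ is modular. Let $0<\kappa\leq120L\sqrt B$, and put $m_k=2B_k^2\exp(\kappa\sqrt{2B_k/L})$. Assume that for all $k\geq0$ and $\abs j\leq B_k$:
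\begin{enumerate}
\item[(A)] $\abs\rho(X_k)\leq\exp(\kappa\sqrt{B_k})$;
\item[(B)] if $p$ has degree at most $n_k$ and is nonnegative on $I_{k,j}$, then
\[
\int_{J_{k,j}}p\,d\rho_j\geq m_k\max_{I_{k,j}}p.
\]
\end{enumerate}
Let $D\subseteq\RR$ be dense. Then there is a set $A\subseteq X$ such that $\nu+\sum_{z\in A}\delta_z$ is modular. Every point of $A$ has $h\in D$ and lies in the interior of some $I_{k,j}$, and each $I_{k,j}$ contains at least $B_k^2-2$ points of $A$.
\end{thm}
\begin{proof}
We construct seeds $\mu_k$, supported in $X_k$, that satisfy
\begin{align}
\abs{\cK\mu_k}&\leq e^{-8n_k}\omega&&\text{on }X\cap\{E\leq n_k\},\label{eq:small}\\
\abs{\cK\mu_k}&\leq1040B_ke^{\kappa\sqrt{B_k}}\sqrt E\,\omega&&\text{on }X.\label{eq:large}
\end{align}
At a given point, use \eqref{eq:large} for the indices with $LB_i<E$, and \eqref{eq:small} for the others. This shows that any collection of such seeds satisfies
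\begin{equation}\label{eq:sum}
\sum_i\abs{\cK\mu_i}\leq\left(1+2080L^{-1}E^{3/2}e^{\kappa\sqrt{E/L}}\right)\omega.
\end{equation}
Put $R_k=\sum_{i<k}\cK\mu_i$. As $\omega(J_{k,j})\leq2\sqrt{2B_k}$, it follows that
\begin{equation}\label{eq:R}
\abs{(R_k)_j}(J_{k,j})\leq m_k/2.
\end{equation}

Let $\rho^{(k)}=\rho+\sum_{i<k}(\mu_i+\cK\mu_i)$. By Proposition \ref{p:poincare}, $\nu+\rho^{(k)}$ is modular. We will maintain the decomposition
\begin{equation}\label{eq:state}
\rho^{(k)}=\sum_{i<k}\alpha_i+f_k+(\cK\mu_{k-1})|_{X_{k-1}}+(\rho+R_k)|_{X\setminus X_{k-1}}.
\end{equation}
Here $\alpha_i$ is a sum of unit masses in the intervals $I_{i,j}$, and $f_k$ consists of a mass in $[0,1)$ at each point $(B_k,j)$ with $\abs j\leq B_{k-1}$. For $k=0$ the first three terms are absent and \eqref{eq:state} is trivial.

Suppose that stage $k$ has been reached, and let
\[
\sigma=f_k+(\cK\mu_{k-1})|_{X_{k-1}}+(\rho+R_k)|_{X_k\setminus X_{k-1}}.
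\]
For $\abs j\leq B_k$, define the mass of $f_{k+1}$ at $(2B_k,j)$ to be the fractional part of the total mass of $\sigma_j$. Then $(\sigma-f_{k+1})_j$ has integer total mass, and we claim that Lemma \ref{l:quad} applies to it on $I_{k,j}$ with $n=n_k$.

Let $p$ have degree at most $n_k$, and be nonnegative on $I_{k,j}$ with maximum $1$ there. We integrate $p$ against each term. The contribution of $\rho$ is at least $m_k$ by (B). That of $R_k$ is at least $-m_k/2$ by \eqref{eq:R}, since $R_0=0$ and $J_{k,j}\subseteq I_{k,j}$ for $k\geq1$. That of $f_k$ is nonnegative, and that of $-f_{k+1}$ is at least $-1$. The remaining term occurs only when $k\geq1$ and $\abs j\leq B_{k-1}$. Then $I_{k,j}=[B_k,2B_k]$, so $\abs p\leq6^{n_k}$ on $[0,B_k]$ by Lemma \ref{l:poly}(i). By \eqref{eq:small}, this term contributes at most
\[
2\sqrt{B_k}\;6^{n_k}e^{-4n_k}\leq1
\]
in absolute value. Altogether,
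\[
\int p\,d(\sigma-f_{k+1})_j\geq m_k/2-2\geq B_k^2-2>n_k/2.
\]
This proves the claim. Let $\alpha_k$ be the sum, over $\abs j\leq B_k$, of the unit masses given by Lemma \ref{l:quad}. Taking $p=1$ shows that there are at least $B_k^2-2$ of them in each spin. Set
\[
\mu_k=\alpha_k+f_{k+1}-\sigma.
\]
This is a seed that annihilates the polynomials of degree at most $n_k$ in every spin, and \eqref{eq:state} holds with $k+1$ in place of $k$.

Next we check the estimates. Condition (B) with $p=1$ gives $m_k\leq\abs{\rho_j}(J_{k,j})$, so that
\[
\norm{\sigma_j}\leq\abs{\rho_j}(J_{k,j})+m_k/2+2\leq2\abs{\rho_j}(J_{k,j}).
\]
The measure $\alpha_k+f_{k+1}$ is positive and has the same total mass as $\sigma$. Thus (A) gives
\begin{equation}\label{eq:norm}
\norm{\alpha_k}\leq2e^{\kappa\sqrt{B_k}},\qquad\norm{\mu_k}\leq4e^{\kappa\sqrt{B_k}},
\end{equation}
and \eqref{eq:large} follows from Lemma \ref{l:size}(i). We have $\kappa\sqrt{B_k}\leq120n_k$ and $\log(L/2)>229$. So Lemma \ref{l:size}(iii) shows that for $E\leq n_k$,
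\[
\abs{\cK\mu_k}\leq240\sqrt{n_k}\,e^{138n_k}(2/L)^{n_k}\omega\leq\tfrac12e^{-8n_k}\omega.
\]
Now move each of the finitely many points of $\alpha_k$ slightly along its line, so that $h\in D$ and the points remain distinct and interior. Redefine $\mu_k$ accordingly. It is still a seed, and \eqref{eq:state}, \eqref{eq:norm} and \eqref{eq:large} still hold. If the displacements are small enough, then \eqref{eq:small} holds by Lemma \ref{l:size}(ii). This completes the inductive step.

Let $\alpha=\sum_k\alpha_k$. The intervals $I_{k,j}$ have disjoint interiors, so $\alpha$ is the counting measure of a set $A$. For $k\geq1$ the measure $\alpha_k$ is supported in $E>B_{k-1}$, and so $\Phi\alpha$ converges absolutely by \eqref{eq:norm}. Fix $\tau$, apply $\Phi$ to \eqref{eq:state}, and let $k\to\infty$. The term $f_k$ has mass at most $B_k+1$ and is supported at $E=B_k$, so its contribution tends to $0$. The next term has total variation tending to $0$ by \eqref{eq:small}. The last term is supported in $E>B_{k-1}$, and its contribution tends to $0$ by (A), \eqref{eq:sum} and dominated convergence. Therefore $\Phi(\nu+\alpha)$ is the pointwise limit of the invariant functions $\Phi(\nu+\rho^{(k)})$, and it is invariant.
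\end{proof}

\section{Spectra with large gaps}\label{s:gaps}

Let $\cL$ be a finite multiset of pairs $(h,\bar h)$ with $h,\bar h>0$ and $h-\bar h\in\ZZ$. Put
\[
\nu=\nu_{\mathrm{vac}}+\sum_{z\in\cL}\delta_z,\qquad\beta=4\pi\sqrt\xi,
\]
and choose $\theta\in[\frac12,1)$ so that all weights in $\cL$ are at least $(1-\theta^2)\xi$. Let $\nu^\flat$ be the measure whose mass at $(\abs j,j)$ is minus the total mass of $\nu_j$. Then $\nu+\nu^\flat$ is a seed. If we define
\[
\rho^0=\nu^\flat+\cK(\nu+\nu^\flat),
\]
then $\rho^0$ is a measure on $X$ and $\nu+\rho^0$ is modular.

We apply Theorem \ref{t:discrete} with $\kappa=4\beta$ in two situations.
\begin{enumerate}
\item[I.] The data $c$ and $\cL$ are fixed, and $B$ is large.
\item[II.] The multiset $\cL$ is empty, $\theta=\frac12$, $c$ is large, and $B=\lfloor(\beta/(27L))^2\rfloor$. Thus $27L\sqrt B\leq\beta\leq28L\sqrt B$.
\end{enumerate}
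In both cases $B$ is large, $\beta$ is bounded away from $0$, $\xi=O(B)$, and $\kappa\leq120L\sqrt B$. In particular $e^{\varepsilon\beta\sqrt T}$ exceeds any fixed power of $T$, for fixed $\varepsilon>0$ and all $T\geq B$. Constants below may depend on $c$ and $\cL$ in Case I, and they are absolute in Case II.

\begin{lem}\label{l:density}
There is a constant $C$ such that the following hold in Cases I and II, for all $T\geq B$ and $\abs j\leq T$.
\begin{enumerate}
\item[(i)] If $\abs j\leq E\leq2T$, then $\abs{\rho^0_j}([\abs j,E])\leq T^Ce^{\beta u(E,j)}$.
\item[(ii)] On the part of $[T/2,2T]$ where $E\geq\abs j+T^{-6}$, we have $\rho^0_j\geq T^{-C}e^{\beta u}\,dE$.
\item[(iii)] If $\abs j\geq T/2$, then the negative part of $\rho^0_j$ has mass at most $T^Ce^{\theta\beta\sqrt{\abs j}}$ on $[\abs j,\abs j+T^{-6}]$.
\end{enumerate}
\end{lem}
\begin{proof}
The measure $\nu^\flat$ has bounded mass and bounded support, so it only plays a role in (i), where it is harmless. Since $\nu_{\mathrm{vac}}$ has total mass zero,
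\[
\int(k_1-1)\,d\nu_{\mathrm{vac}}=F(a)F(b),\qquad F(t)=\cosh(\beta\sqrt t)-\cos\bigl(4\pi\sqrt{(1-\xi)t}\bigr).
\]
We bound all other terms of \eqref{eq:K} by Lemma \ref{l:kernel}(i). For $\nu_{\mathrm{vac}}$ and $s\geq2$ we take $\lambda=\xi$, and for $\cL$ and $\nu^\flat$ we take $\lambda=\theta^2\xi$. The result is
\begin{equation}\label{eq:main}
\cK(\nu+\nu^\flat)=\frac{2F(a)F(b)}{\sqrt{E^2-j^2}}\,dE+O\bigl((1+\xi)\sqrt E\,e^{\theta\beta u}\bigr)\omega.
\end{equation}
The same lemma bounds the main term by $O((1+\xi)\sqrt E\,e^{\beta u})\omega$. As $u$ increases with $E$, this proves (i).

For $t\geq0$ we have
\[
F(t)\geq\frac{\cosh(\beta\sqrt t)-1}{1+\xi}\geq\frac{\min(1,\beta^2t)}{8(1+\xi)}\,e^{\beta\sqrt t}.
\]
The first inequality is clear if $\xi\leq1$. If $\xi>1$ it follows by comparing power series, since $\xi^m-(\xi-1)^m\geq\xi^{m-1}$ for $m\geq1$. The second follows from $\cosh v-1=\frac12e^v(1-e^{-v})^2$.

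In the range of (ii) we have $a,b\geq T^{-6}/2$. So for some constant $C'$, the main term of \eqref{eq:main} has density at least $T^{-C'}e^{\beta u}$, and the error term has density at most $T^{C'}e^{\theta\beta u}$ in absolute value. Since $u\geq\sqrt{T/2}$, the error is less than half of the main term, which proves (ii). In the range of (iii) the main term is nonnegative and $\beta u\leq\beta\sqrt{\abs j}+O(1)$, so (iii) also follows from \eqref{eq:main}.
\end{proof}

We will use Lemma \ref{l:poly}(ii) in the following form, valid for large $T$.
\begin{enumerate}
\item[($\star$)] Let $p$ have degree at most $T^2$, and be nonnegative with maximum $P$ on an interval of length at least $T/2$. Then the integral of $p$ over this interval is at least $T^{-4}P$, even after a subinterval of length $T^{-6}$ is deleted.
\end{enumerate}
Indeed, $p\geq P/2$ on a subinterval of length $T^{-3}/8$. Note also that in both cases
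\begin{equation}\label{eq:mk}
m_k=2B_k^2\exp\bigl(4\beta\sqrt{2B_k/L}\bigr)\leq e^{\beta\sqrt{B_k}/2}.
\end{equation}

\begin{lem}\label{l:cells}
In Cases I and II we have $\abs{\rho^0}(X_k)\leq e^{3\beta\sqrt{B_k}}$ for all $k\geq0$, and $\rho^0$ satisfies condition \textup{(B)} for all $k\geq1$.
\end{lem}
\begin{proof}
Put $T=B_k$. On $X_k$ we have $u\leq2\sqrt T$, so the first assertion follows from Lemma \ref{l:density}(i).

Let $k\geq1$. Then $I_{k,j}=[\ell,2T]$, where either $\ell=T$ and $\abs j\leq T/2$, or $\ell=\abs j\in(T/2,T]$. Put $u_0=u(\ell,j)$, so that $u_0\geq\sqrt{T/2}$. Let $p$ be as in (B), with maximum $1$ on $I_{k,j}$. By Lemma \ref{l:density}(ii), (iii) and ($\star$),
\[
\int_{J_{k,j}}p\,d\rho^0_j\geq T^{-C-4}e^{\beta u_0}-T^Ce^{\theta\beta u_0}\geq e^{\beta\sqrt T/2}.
\]
The subtracted term is needed only when $\ell=\abs j$, in which case $u_0=\sqrt{\abs j}$. Now apply \eqref{eq:mk}.
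\end{proof}

It remains to deal with $k=0$. In Case I there may be too few states at low energy, and we supply more from the compact free boson. Keller and Maloney \cite{KM} use free boson partition functions in a similar way to correct negativity at the threshold.

\begin{lem}\label{l:boson}
There is a positive modular measure $\rho^+$ on $X$ such that
\[
\rho^+_j\geq\min\left(\frac12,\frac1{4E^2}\right)dE\quad\text{on }[\abs j,\infty)
\]
for all $j$, and such that $\rho^+(\{E\leq T\})=O(T)$ for $T\geq1$.
\end{lem}
\begin{proof}
For $R>0$ let $\vartheta_R$ be the sum, over $(m,n)\in\ZZ^2$, of the unit masses at
\[
E=\tfrac12(m^2R^2+n^2R^{-2}),\qquad j=mn.
\]
These points lie in $X$. Poisson summation in $n$ gives
\[
\Phi\vartheta_R(\tau)=R\sum_{m,l\in\ZZ}\exp\bigl(-\pi R^2\abs{m\tau+l}^2/y\bigr),
\]
so $\vartheta_R$ is modular. For fixed $y$ we have $\Phi\vartheta_R(iy)=O(R+R^{-1})$. Hence
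\[
\rho^+=\int_0^\infty\vartheta_R\min(R^2,R^{-2})\,\frac{dR}R
\]
is modular. For the lower bound, keep only $(m,n)=(1,j)$ and $R^2>\abs j$. As $R$ varies, $E$ runs once over $(\abs j,\infty)$, with $E\leq R^2\leq2E$ and $dR/R\geq dE/(2E)$. This gives the stated density. Finally, the mass of $\{E\leq T\}$ is at most
\[
e^{2\pi}\sqrt T\,\Phi\rho^+(i/T)=e^{2\pi}\sqrt T\,\Phi\rho^+(iT)\leq e^{2\pi}T\,\Phi\rho^+(i).\qedhere
\]
\end{proof}

We can now prove the two existence theorems.

\begin{thm}\label{t:twist}
Let $c>1$, let $D\subseteq\RR$ be dense, and let $\cL$ be a finite, possibly empty, multiset of pairs $(h,\bar h)$ with $h,\bar h>0$ and $h-\bar h\in\ZZ$. There is a modular spectrum of central charge $c$ that consists of $\cL$ together with a set $A$ of distinct pairs satisfying
\[
h,\bar h>\frac{c-1}{24},\qquad h\in D.
\]
The weights $h$ that occur in $A$ lie in infinitely many classes modulo $\ZZ$.
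\end{thm}
\begin{proof}
We are in Case I. Take $\rho=\rho^0+e^{3\beta\sqrt B}\rho^+$ and $I_{0,j}=[\abs j,2B]$. Then $\nu+\rho$ is modular. Lemmas \ref{l:cells} and \ref{l:boson} give (A) with $\kappa=4\beta$. They also give (B) for $k\geq1$, since $\rho^+$ is positive. Let $k=0$, and let $p$ be as in (B) with maximum $1$. By Lemma \ref{l:boson}, ($\star$) and Lemma \ref{l:density}(i),
\[
\int_{J_{0,j}}p\,d\rho_j\geq\frac{e^{3\beta\sqrt B}}{16B^6}-B^Ce^{2\beta\sqrt B}\geq e^{\beta\sqrt B/2}\geq m_0.
\]
So Theorem \ref{t:discrete} applies. The points that it produces satisfy $E>\abs j$, which means that $h,\bar h>\xi$.

In spin $0$ the set $A$ has at least $B_k^2-2$ distinct weights $h$ in an interval of length at most $B_k$, for every $k$. A finite union of classes modulo $\ZZ$ has only $O(B_k)$ points in such an interval. This proves the last assertion.
\end{proof}

\begin{thm}\label{t:gap}
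There are absolute constants $c_0$ and $\delta>0$ such that, for $c\geq c_0$ and $\cL=\emptyset$, the spectrum of Theorem \ref{t:twist} can be chosen to satisfy in addition
\[
h+\bar h>(1+\delta)\,\frac{c-1}{12}
\]
for all of its members. One may take $\delta=10^{-201}$.
\end{thm}
\begin{proof}
We are in Case II. Take $\rho=\rho^0$ and $I_{0,j}=[B,2B]$. By Lemma \ref{l:cells}, only (B) for $k=0$ needs proof. Let $\abs j\leq B$, let $p$ have degree at most $n_0=LB$ and be nonnegative on $[B,2B]$, and let $P$ be its maximum on $[3B/2,2B]$. Since $\beta\geq27L\sqrt B$ and $\log14<2.7$, Lemma \ref{l:poly}(i) gives
\begin{equation}\label{eq:extend}
\abs p\leq14^{LB}P\leq e^{\beta\sqrt B/10}P\quad\text{on }[0,2B].
\end{equation}
Put $u_1=u(B+1,j)$ and $u_2=u(3B/2,j)$. By \eqref{eq:u},
\[
u_2\geq\sqrt B,\qquad u_2-u_1\geq\sqrt{3B}-\sqrt{2B+2}\geq\tfrac3{10}\sqrt B.
\]
On $[\abs j,B+1]$ we use \eqref{eq:extend} and Lemma \ref{l:density}(i). On $[B+1,2B]$ both $p$ and $\rho^0_j$ are nonnegative, and on $[3B/2,2B]$ we use Lemma \ref{l:density}(ii) and ($\star$). We obtain
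\[
\int_{J_{0,j}}p\,d\rho^0_j\geq P\left(B^{-C-4}e^{\beta u_2}-B^Ce^{\beta u_1+\beta\sqrt B/10}\right)\geq\tfrac12PB^{-C-4}e^{\beta\sqrt B}.
\]
By \eqref{eq:extend} and \eqref{eq:mk}, this is at least $m_0\max_{I_{0,j}}p$.

Thus Theorem \ref{t:discrete} applies, and the conclusions of Theorem \ref{t:twist} follow as before. Every $I_{k,j}$ now lies in $[B,\infty)$, so every point of the spectrum has $h+\bar h=2\xi+E>2\xi+B$. Finally,
\[
B\geq\frac{\beta^2}{(28L)^2}=\frac{8\pi^2}{784L^2}\cdot2\xi>10^{-201}\cdot2\xi.\qedhere
\]
\end{proof}

\begin{rmk}
Pal, Qiao and Rychkov \cite{PQR} prove that a modular spectrum with $c>1$ and positive twist gap contains a sequence with $h\to(c-1)/24$ and $\bar h\to\infty$. So the constant $(c-1)/24$ in Theorem \ref{t:twist} cannot be increased for any $c>1$.
\end{rmk}

\section{Rational weights with unbounded denominators}\label{s:rational}

We end with the converse question raised in the introduction. The following observation is in the spirit of \cite{AM}.

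\begin{lem}\label{l:rank}
Let $\cS$ be a modular spectrum, and suppose that $Z_{\cS}=\sum_{i=1}^rf_i\overline{g_i}$ with $f_i$ and $g_i$ holomorphic on the upper half plane. Then the weights $h$ in $\cS$ lie in finitely many classes modulo $\ZZ$.
\end{lem}
\begin{proof}
Expanding the characters, we extend $Z_{\cS}$ to the holomorphic function
\[
Z(\tau,\tau')=\sum_{h,\bar h}N(h,\bar h)\,\be\bigl((h-\tfrac c{24})\tau-(\bar h-\tfrac c{24})\tau'\bigr)
\]
on the product of the upper and lower half planes. Here $N(h,\bar h)>0$ for $(h,\bar h)\in\cS$. Put $g_i^*(\tau')=\overline{g_i(\overline{\tau'})}$. The identity $Z=\sum_if_i(\tau)g_i^*(\tau')$ holds when $\tau'=\bar\tau$, and hence everywhere. Because $h-\bar h\in\ZZ$, for every integer $m$ we have
\[
Z(\tau+m,\tau')=\sum_if_i(\tau+m)g_i^*(\tau')=\sum_if_i(\tau)g_i^*(\tau'-m).
\]
The two expressions together show that $Z(\tau+m,\tau')$ lies in the span of the $r^2$ functions $f_i(\tau)g_l^*(\tau')$. So $\sum_mQ_mZ(\tau+m,\tau')=0$ for some nonzero polynomial $Q=\sum_mQ_mt^m$. Comparing coefficients, $Q(\be(h-c/24))=0$ for all $(h,\bar h)\in\cS$.
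\end{proof}

\begin{thm}\label{t:rational}
Let $c>1$ be rational and let $p$ be a prime. There is a modular spectrum $\cS$ of central charge $c$ all of whose weights lie in $\ZZ[1/p]$, such that the denominators of the weights are unbounded and $Z_{\cS}$ is not a finite sum $\sum_if_i\overline{g_i}$ with $f_i$ and $g_i$ holomorphic.
\end{thm}
\begin{proof}
Apply Theorem \ref{t:twist} with $\cL=\emptyset$ and $D=\ZZ[1/p]$. Since $h-\bar h\in\ZZ$, both weights lie in $D$. The weights $h$ occupy infinitely many classes modulo $\ZZ$, so their denominators are unbounded. The last assertion follows from Lemma \ref{l:rank}.
\end{proof}

\begin{rmk}
We have not tried to optimize $\delta$. In the other direction, Hartman, Maz\'a\v c and Rastelli \cite{HMR} bound the dimension gap by $c/8.503$ for large $c$, and our method does not determine the best constant. Nor does it address the consistency conditions on operator products or in higher genus. In particular, Theorem \ref{t:rational} leaves open whether a conformal field theory with rational central charge and weights must be rational. It shows that a proof would need more than the torus partition function.
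\end{rmk}

\end{document}
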